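\documentclass[a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,cite}
\usepackage[english]{babel}
\usepackage{etoolbox}
\patchcmd{\thebibliography}{\section*}{\section}{}{}
\newtheorem*{theorem}{Theorem}
\newcommand{\tr}{\mathrm{tr}}
\begin{document}
\begin{center}
\large{\textbf{Summation of power singularities beyond the main order}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\textbf{Abstract.} We study the counter-vertices proportional to $\Lambda^2$ in the two-dimensional principal chiral field model with a smooth cutoff $\Lambda$. They split into levels, each of which collects vertices from arbitrarily high loops. Summation has so far been considered only for the first level. We sum every level, prove that the result removes all power singularities and is unique, and show that all the sums are analytic in one explicit domain. The first two sums are found in closed form, and the first of them corrects the known formula. The construction applies to any analytic target metric.

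\vspace{2mm}
\textbf{Key words and phrases:} power singularity, cutoff, counter-vertex, sigma model, principal chiral field, flow equation.

\section{Introduction}

A quantum field model with a cutoff has both logarithmic and power singularities, and in perturbation theory they are subtracted loop by loop, see \cite{Col}. Whole families of logarithms can often be summed, see for example \cite{McK,Lin}. Power singularities depend on the shape of the cutoff, and in a non-linear sigma model they require infinitely many counter-vertices.

For the two-dimensional principal chiral field, such vertices are known in two and three loops \cite{Bag,AI,AIK}. A two-loop vertex for the Heisenberg group was found recently in \cite{Kh}. The closest work to ours is that of Ivanov \cite{Iv}. He singled out the main vertices, in which the power of the coupling constant equals the number of fields, and proposed a formula for their sum through an infinite product of Bessel functions. Its finiteness was shown when the eigenvalues of the rescaled field are less than one in modulus. The summation of all the other terms proportional to $\Lambda^2$ was posed there as an open problem.

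In this paper, we solve that problem level by level, where the level measures the excess of the power of the coupling constant over the number of fields. The infinitely many vertices of level $l$ are summed into a finite number of diagrams with at most $l$ loops. Every such sum is analytic at all real fields whose eigenvalues avoid the nonzero multiples of $2\pi i$, and the series of vertices converges when their moduli do not exceed $9\pi/5$. The first two levels are calculated explicitly. The first level differs from the formula of \cite{Iv}. We locate the source of the difference and check our answer against \cite{AIK,Kh}.

The tools are classical. Summation on a constant field goes back to \cite{CW,Jac}. Our first level is the smooth-cutoff version of the measure term $\delta(0)\ln\det g$ of \cite{HM,GJLW}. The estimates follow the flow equation method \cite{Pol,KKS,KK} in its form for strongly connected diagrams \cite{Wet,BDM}. Power counting suggests that a potential can absorb the quadratic divergences order by order, and such a potential appears in the Wilsonian construction of the $\mathrm{O}(N)$ model \cite{MR,LS}. Our contribution is the summation of each level on a common domain of analyticity and the closed formula for the second level.

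Section 2 formulates the problem, Section 3 derives the formulas, and Section 4 proves their properties. The last section describes what remains open.

\section{Problem statement}

Let $f^{abc}$ be the real totally antisymmetric structure constants of $\mathfrak{su}(n)$, normalized by $f^{abe}f^{abc}=n\delta^{ec}$, and put $N=n^2-1$. With a vector $X\in\mathbb{C}^N$ we associate the matrix $\hat X^{ab}=f^{acb}X^c$. We write $\int_k$ for $\int_{\mathbb{R}^2}\mathrm{d}^2k/4\pi^2$ and $pq$ for the scalar product of momenta.

Beyond one loop, the quantum action of \cite{AIK,Iv} is minus the sum of the strongly connected (one-particle irreducible) vacuum diagrams generated by
\begin{gather*}
\exp\bigg(\sum_{k=1}^{+\infty}\frac{\gamma_0^{k}}{2(k+2)!}\big(\Gamma_{k+2}+\Gamma_{r,k}\big)\bigg),\\
\Gamma_{k+2}=-\int\mathrm{d}^2x\,(\partial_\mu\phi)^{T}\hat\phi^{\,k}(\partial_\mu-\hat B_\mu)\phi .
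\end{gather*}
Here $\phi$ is the fluctuation, $B$ is the background field, $\gamma_0$ is the $\Lambda$-dependent coupling constant, and $\Gamma_{r,k}$ are the counter-vertices. We use $\gamma_0$ as the formal expansion parameter.

We expand the deformed Green's function in powers of $B$. This adds the $B$-dependent part of $\Gamma_2/4$ to the vertices and leaves the line $2G_0^\Lambda$, where $G_0^\Lambda$ has the Fourier transform $\rho(|k|/\Lambda)/k^2$. In the variables
\begin{equation*}
X=\gamma_0\phi,\qquad \hbar=2\gamma_0^2,
\end{equation*}
the line is $\hbar G_0^\Lambda$, and the vertices other than $\Gamma_{r,k}$ add up to $-I/\hbar$, where
\begin{equation}\label{I}
I[X,B]=\int\mathrm{d}^2x\,\Big(\tfrac12h_{ab}(X)\partial_\mu X^a\partial_\mu X^b+E_{ab}(X)\partial_\mu X^aB_\mu^b+\tfrac12H_{ab}(X)B^a_\mu B^b_\mu\Big),
\end{equation}
\begin{equation}\label{pcm}
g\equiv\mathbf{1}+h=\frac{2(\cosh\hat X-\mathbf{1})}{\hat X^2},\qquad
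E=\frac{e^{\hat X}-\mathbf{1}-\hat X}{\hat X},\qquad H=0 .
\end{equation}
Most of our arguments do not use \eqref{pcm}. We allow $h$, $E$, and $H$ to be any matrix functions holomorphic in an open set $\mathcal{O}\subset\mathbb{C}^N$ containing zero, with $h$ and $H$ symmetric and $h(0)=0$.

As in \cite{Iv}, the regularizing function satisfies $0\leqslant\rho\leqslant1$ and $\rho(0)=1$. We also assume that $k\mapsto\rho(|k|)$ is integrable on $\mathbb{R}^2$ and has bounded continuous derivatives up to the second order. These two conditions hold for the cutoff in the coordinate representation \cite{AIK}, where $\rho$ is the non-negative Fourier transform of the continuous compactly supported function $-\partial^2G_0^1$.

Individual diagrams need an infrared regularization. We fix a smooth radial function $0\leqslant\chi\leqslant1$, equal to zero for $|k|\leqslant1$ and to one for $|k|\geqslant2$, and replace $\rho$ in the lines by
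\begin{equation*}
r(k)=\rho(|k|/\Lambda)\,\chi(k/\sigma),\qquad 0<\sigma\leqslant\Lambda .
\end{equation*}
The counter-vertices found below depend on neither $\chi$ nor $\sigma$.

Let us collect all counter-vertices proportional to $\Lambda^2$ into one term of the exponent,
\begin{equation}\label{Psi}
\Psi=\Lambda^2\sum_{l=1}^{+\infty}\hbar^{l-1}\int\mathrm{d}^2x\,U_l\big(X(x)\big).
\end{equation}
A priori, $U_l$ is a formal power series in $X$ whose coefficients are polynomials in $\ln\Lambda$. Its term of degree $j$ is a part of $\Gamma_{r,j+2l-2}$. We call $l$ the \emph{level}. The main vertices of \cite{Iv} form the first level.

We say that $\Psi$ \emph{removes the power singularities} if every strongly connected function, with any number of external lines $X$ and $B$, grows at most as a power of $\ln\Lambda$ in each order in $\hbar$, at fixed $\sigma$ and fixed momenta. The functions without external lines $X$ are the Taylor coefficients of the quantum action with respect to $B$.\\

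\noindent\textbf{The main aim.} Determine the functional \eqref{Psi} that removes the power singularities, and sum the series $U_l$ for every $l$. The general answer is \eqref{Ul}. Its first two cases are \eqref{U1} and \eqref{U2}, which for the principal chiral field become \eqref{U1e} and \eqref{U2e}.

\section{Calculation}

A vertex without derivatives is determined by its values on constant fields. We therefore replace the field by $X+\xi(x)$, where $X$ is now a constant from the open set
\begin{equation*}
\Omega=\big\{X\in\mathcal{O}:\ g(X)\ \mbox{has no eigenvalues in}\ (-\infty,0]\big\}.
\end{equation*}
For $X\in\Omega$ and $r\in[0,1]$, the matrix $\mathbf{1}+rh=(1-r)\mathbf{1}+rg$ has no eigenvalues in $(-\infty,0]$ either. Hence its inverse and its principal logarithm are holomorphic in $X\in\Omega$ and smooth in $r\in[0,1]$.

The shift produces the quadratic vertex $\frac12h_{ab}(X)\partial_\mu\xi^a\partial_\mu\xi^b$. Its insertions into a line form a geometric series with the sum $\hbar D$, where
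\begin{equation*}
D(k)=\frac{P(k)}{k^2},\qquad P(k)=r(k)\big(\mathbf{1}+r(k)h(X)\big)^{-1}.
\end{equation*}
A closed chain of $s$ such vertices can be formed in $2^{s-1}(s-1)!$ ways. Together with the factor $(-1/2)^s/s!$ from the exponential, this gives $(-1)^s/(2s)$, so the closed chains add up to a logarithm. The remaining vertices are the Taylor coefficients, with respect to $\xi$ and $B$, of
\begin{equation*}
\mathcal{V}=I[X+\xi,B]-\frac12\int\mathrm{d}^2x\,h_{ab}(X)\partial_\mu\xi^a\partial_\mu\xi^b-\hbar\Psi[X+\xi].
\end{equation*}
Thus, for all $X\in\Omega$, we define
\begin{equation}\label{W}
W[\xi,B]=\frac\hbar2\int\mathrm{d}^2x\int_k\tr\ln(\mathbf{1}+rh)-\hbar\,\mathbb{H}^{\mathrm{sc}}\big(e^{-\mathcal{V}/\hbar}-1\big).
\end{equation}
The operator $\mathbb{H}^{\mathrm{sc}}$ joins any number of the fields $\xi$ in pairs by the lines $\hbar D$ and keeps the strongly connected diagrams, including single vertices.

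Let $W_{l,j,m}(X;p)$ be the coefficient of $\hbar^l$ in the variational derivative of $W$ of order $j$ in $\xi$ and order $m$ in $B$, taken at $\xi=B=0$. We use the momentum representation, omit the $\delta$-function of the total momentum, and suppress the indices. At $X=0$ we have $h=0$, and these are the strongly connected functions of Section 2.

A vertex with $m$ fields $B$ has dimension $2-m$, a line has dimension $-2$, and a loop integration has dimension $2$. Therefore
\begin{equation}\label{scale}
W_{l,j,m}(X;p)\big|_{\sigma,\Lambda}=\Lambda^{2-m}\,W_{l,j,m}(X;p/\Lambda)\big|_{\sigma/\Lambda,1}.
\end{equation}
We put $\ell=1+\ln(\Lambda/\sigma)$ and, for the rest of this section, $\Lambda=1$.

The function $U_l$ enters the order $\hbar^l$ only as a single vertex. Hence
\begin{equation*}
W_{l,0,0}(X)=F_l^\sigma(X)-U_l(X).
\end{equation*}
Here $F_1^\sigma$ comes from the logarithm in \eqref{W}. For $l\geqslant2$, the function $F_l^\sigma$ is a finite sum of vacuum diagrams with at most $l$ loops, built from $D$ and from derivatives of $g,U_1,\ldots,U_{l-1}$ at the point $X$. We define the sums of the levels successively by
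\begin{equation}\label{Ul}
U_l(X)=\lim_{\sigma\to+0}F_l^\sigma(X),\qquad X\in\Omega .
\end{equation}
Separate diagrams can diverge in this limit. In Section 4 we prove that their sum converges and that \eqref{Ul} solves the problem.

For the first level, the limit is immediate:
\begin{equation}\label{U1}
U_1(X)=\frac12\int_k\tr\ln\big(\mathbf{1}+\rho(|k|)h(X)\big).
\end{equation}
The integrands of $F_1^\sigma$ and $U_1$ differ only for $|k|\leqslant2\sigma$. So $F_1^\sigma-U_1=O(\sigma^2)$, together with all derivatives with respect to $X$.

Let us turn to the second level. A comma denotes derivatives with respect to $X$. We put $q=-p-k$ and $\Delta=\int_kD(k)=O(\ell)$. The cubic vertex is
\begin{equation*}
v_{abc}=-g_{ab,c}\,(pq)-g_{ac,b}\,(pk)-g_{bc,a}\,(qk).
\end{equation*}
There are three diagrams, containing one quartic vertex, one counter-vertex, and two cubic vertices, respectively:
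\begin{align*}
F_2^\sigma={}&\frac14\Delta^{cd}\int_p\tr\big(P(p)g_{,cd}\big)-\frac12\Delta^{cd}U_{1,cd}\\
&-\frac1{12}\int_p\int_kv_{abc}v_{a'b'c'}D^{aa'}(p)D^{bb'}(q)D^{cc'}(k).
\end{align*}
The other pairings in the quartic vertex vanish because $D$ is even. Differentiating $F_1^\sigma$ twice, we find
\begin{equation*}
U_{1,cd}=\frac12\int_p\tr\big(P(p)g_{,cd}-P(p)g_{,c}P(p)g_{,d}\big)+O(\sigma^2).
\end{equation*}
The first term here cancels the quartic diagram. The product of the cubic vertices consists of three squares and six mixed terms, and within each group the integrals coincide after relabeling. Up to $O(\sigma^2\ell)$, the function $F_2^\sigma$ therefore equals the right-hand side of
\begin{align}\nonumber
U_2={}&\frac14g_{ab,c}g_{a'b',c'}\int_p\int_k\frac{P^{aa'}(p)P^{cc'}(k)}{k^2}\bigg[P^{bb'}(p)-\frac{(pq)^2}{p^2q^2}P^{bb'}(q)\bigg]\\\label{U2}
&-\frac12g_{ab,c}g_{a'c',b'}\int_p\int_k\frac{(pq)(pk)}{p^2q^2k^2}P^{aa'}(p)P^{bb'}(q)P^{cc'}(k).
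\end{align}

We claim that the limit is obtained by setting $\chi=1$. That is, \eqref{U2} holds with $P=\rho(\mathbf{1}+\rho h)^{-1}$, and both integrals converge absolutely. It suffices to find an integrable majorant independent of $\sigma$. We have $\|P(k)\|\leqslant C\rho(|k|)$ and
\begin{equation*}
|\chi(p/\sigma)-\chi(q/\sigma)|\leqslant C|k|/|p| .
\end{equation*}
The last bound is trivial for $|k|\geqslant|p|/2$, and otherwise it follows from $|\nabla_y\chi(y/\sigma)|\leqslant C/|y|$. Since $P$ is a Lipschitz function of $r$, we get $\|P(p)-P(q)\|\leqslant C|k|(1+1/|p|)$. Further, $|p\wedge q|=|p\wedge k|=|q\wedge k|$, so that
\begin{equation*}
0\leqslant p^2q^2-(pq)^2=|p\wedge k|\,|q\wedge k|\leqslant|p|\,|q|\,k^2 .
\end{equation*}
Thus both integrands are bounded by a constant multiple of
\begin{equation*}
\frac{\rho(|p|)\rho(|k|)}{|k|}\Big(1+\frac1{|p|}\Big)+\frac{\rho(|p|)\rho(|q|)}{|p|\,|q|}+\frac{\rho(|q|)\rho(|k|)}{|q|\,|k|}.
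\end{equation*}
This function is integrable on $\mathbb{R}^4$, and the claim follows by dominated convergence.

For the principal chiral field, both answers can be written through eigenvalues. Let $X\in\Omega$ be real, and choose an orthonormal basis of $\mathbb{C}^N$ with $\hat Xe_a=i\lambda_ae_a$, $\lambda_a\in\mathbb{R}$. The eigenvalues of $g$ are $\eta_a=\eta(\lambda_a)$, where
\begin{equation*}
\eta(\lambda)=\bigg(\frac{\sin(\lambda/2)}{\lambda/2}\bigg)^2 .
\end{equation*}
Hence
\begin{equation}\label{U1e}
U_1=\frac12\sum_{a=1}^{N}\int_k\ln\big(1-\rho(|k|)+\rho(|k|)\eta_a\big).
\end{equation}

Let $f_{abc}$ be the value of the trilinear form $f$ on $(e_a,e_b,e_c)$. By invariance, it vanishes unless $\lambda_a+\lambda_b+\lambda_c=0$. We differentiate the power series of $g$ in the direction $e_c$ and use $e_a^T\hat X=-i\lambda_ae_a^T$. This gives, with no summation over indices,
\begin{equation*}
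e_a^T(\partial_{e_c}g)e_b=-i\kappa_{ab}f_{abc},\qquad
\kappa_{ab}=\frac{\eta_a-\eta_b}{\lambda_a+\lambda_b},
\end{equation*}
where $\kappa_{ab}=\eta'(\lambda_a)$ if $\lambda_b=-\lambda_a$. For $u>0$ put $P_u=\rho/(1-\rho+\rho u)$, and define two scalar functions
\begin{align*}
\mathcal{A}(u,v,w)&=\int_p\int_k\frac{P_u(p)P_w(k)}{k^2}\bigg[P_v(p)-\frac{(pq)^2}{p^2q^2}P_v(q)\bigg],\\
\mathcal{B}(u,v,w)&=\int_p\int_k\frac{(pq)(pk)}{p^2q^2k^2}P_u(p)P_v(q)P_w(k).
\end{align*}
Substituting $P=\sum_aP_{\eta_a}e_a\bar e_a^T$ into \eqref{U2} and using $f_{acb}=-f_{abc}$, we obtain
\begin{equation}\label{U2e}
U_2=\frac14\sum_{a,b,c=1}^N|f_{abc}|^2\Big(\kappa_{ab}^2\,\mathcal{A}(\eta_a,\eta_b,\eta_c)+2\kappa_{ab}\kappa_{ac}\,\mathcal{B}(\eta_a,\eta_b,\eta_c)\Big).
\end{equation}

For example, for $\mathrm{SU}(2)$ the numbers $\lambda_a$ are $0$ and $\pm\lambda$ with $\lambda=|X|$, and $|f_{abc}|=1$ for distinct indices. The function $\mathcal{A}$ is symmetric in its first two arguments, and $\mathcal{B}$ in its last two. With $\eta=\eta(\lambda)$ and $\mu=(\eta-1)/\lambda$, we get
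\begin{equation*}
U_2=\tfrac12\eta'^2\mathcal{A}(\eta,\eta,1)+\mu^2\mathcal{A}(\eta,1,\eta)+2\eta'\mu\,\mathcal{B}(\eta,\eta,1)-\mu^2\mathcal{B}(1,\eta,\eta).
\end{equation*}

\section{Properties}

We first justify formula \eqref{Ul} at all levels.

\begin{theorem}
Let $h$, $E$, $H$, and $\rho$ satisfy the assumptions of Section 2, and let $K\subset\Omega$ be compact.

\emph{(a)} All the limits \eqref{Ul} exist, and $|F_l^\sigma-U_l|\leqslant C\sigma^2\ell^{\,l-1}$ on $K$ for $\Lambda=1$. The functions $U_l$ are holomorphic in $\Omega$ and depend only on $g$ and $\rho$.

\emph{(b)} With these $U_l$, for $X\in K$ and external momenta $|p_i|\leqslant M\sigma$, the momentum derivatives of order $\nu\in\{0,1,2\}$ satisfy
\begin{equation}\label{bound}
\big|\partial_p^\nu W_{l,j,m}(X;p)\big|\leqslant C\sigma^{2-m-\nu}\big(1+\ln(\Lambda/\sigma)\big)^l .
\end{equation}
Here $M>0$ is arbitrary, and $C$ may depend on $l,j,m,K,M$, but not on $\sigma$ or $\Lambda$. In particular, $\Psi$ removes the power singularities.

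\emph{(c)} The Taylor series of these $U_l$ at zero give the only functional of the form \eqref{Psi} that removes the power singularities. In particular, the coefficients of $U_l$ contain no $\ln\Lambda$.
\end{theorem}

\begin{proof}
By \eqref{scale}, we may take $\Lambda=1$ in (a) and (b).

\emph{Step 1: individual diagrams.} In a strongly connected diagram with loops, every vertex has at least two internal ends. The total excess over two equals twice the number of loops minus two. A vertex with exactly two internal ends must carry an external line or a positive power of $\hbar$, since $\mathcal{V}$ has no vertex $\xi\xi$ of order zero. Thus $W_{l,j,m}$ contains finitely many diagrams.

A vertex puts at most one derivative on each of its ends. So the integrand of a diagram is a sum of products of a polynomial in the external momenta and one factor $k^\alpha D(k)$, $|\alpha|\leqslant2$, for each line. For $\sigma>0$, these factors and their $\sigma$-derivatives are integrable, and they are bounded together with two derivatives in $k$.

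Choose a spanning tree, and integrate over the momenta of the lines outside it. These lines provide an integrable majorant, while the external momenta pass only through the tree. Consequently, the diagram converges absolutely and is twice continuously differentiable in $p$, and these derivatives are continuously differentiable in $\sigma$. The diagram is holomorphic in $X\in\Omega$ if the counter-vertices in it are. At $\sigma=1$, it is bounded together with two derivatives for $X\in K$ and $|p_i|\leqslant M$.

\emph{Step 2: three identities.} The line is even in the momentum, and a vertex with $m$ fields $B$ has parity $(-1)^m$. Therefore
\begin{equation}\label{par}
W_{l,j,m}(X;-p)=(-1)^mW_{l,j,m}(X;p).
\end{equation}

Next, differentiating a vertex with respect to $X^c$ attaches to it a line $\xi^c$ with zero momentum. The relation $D_{,c}=-D\,k^2g_{,c}D$ inserts into a line the cubic vertex with such an external line. The derivative of the logarithm in \eqref{W} closes this cubic vertex on itself. These operations produce exactly the diagrams with one more external line of zero momentum. By iteration, for $l\geqslant1$,
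\begin{equation}\label{shift}
W_{l,j,0}(X;0)=\partial_X^{\,j}W_{l,0,0}(X).
\end{equation}

Finally, the vertices do not depend on $\sigma$, so $\partial_\sigma$ acts on one line at a time. Cutting this line turns a strongly connected diagram into a uniquely determined chain of strongly connected pieces. This gives the flow equation \cite{Wet,BDM}
\begin{equation}\label{flow}
\partial_\sigma W=\frac\hbar2\sum_{s=1}^{+\infty}(-1)^{s-1}\,\mathrm{Tr}\Big[(\partial_\sigma D)W''\big(DW''\big)^{s-1}\Big],
\end{equation}
where $W''$ is the second variational derivative in $\xi$, and $\mathrm{Tr}$ includes the momentum integration. It holds for all coefficient functions except $W_{1,0,0}=F_1^\sigma-U_1$.

\emph{Step 3: induction on $l$.} We treat all $j,m,K,M$ simultaneously. The function $W_{0,j,m}$ is a homogeneous polynomial of degree $2-m$ in the momenta, and it vanishes for $m>2$. So \eqref{bound} holds for $l=0$.

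Let $l\geqslant1$. Suppose that $U_1,\ldots,U_{l-1}$ have been constructed and that \eqref{bound} holds in all lower orders. For any $M'>0$, $|k|\leqslant M'\sigma$, and $\nu\leqslant2$, we have
\begin{equation*}
\|\partial_k^\nu D\|\leqslant C\sigma^{-2-\nu},\qquad\|\partial_k^\nu\partial_\sigma D\|\leqslant C\sigma^{-3-\nu},
\end{equation*}
and $\partial_\sigma D$ vanishes for $|k|>2\sigma$.

Take the coefficient $(l,j,m)$ in \eqref{flow}. The sum on the right is finite, because $W_{0,2,0}=0$. Each term is an integral over $|k|\leqslant2\sigma$ of a product of $\partial_\sigma D(k)$, of $s-1$ lines, and of $s$ coefficient functions. The orders of these functions add up to $l-1$, and their numbers of fields $B$ add up to $m$. All the momenta involved are at most $(2+(j+m)M)\sigma$, so the induction hypothesis applies. After $\nu$ derivatives, the total power of $\sigma$ is
\begin{equation*}
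2-3-2(s-1)+(2s-m)-\nu=1-m-\nu .
\end{equation*}
Hence, whatever $U_l$ is,
\begin{equation}\label{der}
\big|\partial_\sigma\partial_p^\nu W_{l,j,m}(X;p)\big|\leqslant C\sigma^{1-m-\nu}\ell^{\,l-1},\qquad|p_i|\leqslant M\sigma .
\end{equation}
For $W_{1,0,0}$, the same bound follows by differentiating the logarithm directly.

For $j=m=0$, this reads $|\partial_\sigma F_l^\sigma|\leqslant C\sigma\ell^{\,l-1}$, and the right-hand side is integrable at zero. So the limit \eqref{Ul} exists uniformly on compact sets, it is holomorphic, and $|W_{l,0,0}|\leqslant C\sigma^2\ell^{\,l-1}$. We apply this bound on a slightly larger compact set and use the Cauchy inequalities in \eqref{shift}. Together with \eqref{par}, this gives, for every $j$,
\begin{equation}\label{zero}
|W_{l,j,0}(X;0)|\leqslant C\sigma^2\ell^{\,l-1},\qquad\partial_pW_{l,j,0}(X;0)=0,\qquad W_{l,j,1}(X;0)=0 .
\end{equation}

If $m+\nu\geqslant2$, we integrate \eqref{der} from $\sigma$ to $1$ at fixed $p$. The condition $|p_i|\leqslant M\sigma$ persists as $\sigma$ increases, and the value at $\sigma=1$ is bounded by Step 1. Thus
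\begin{equation*}
\big|\partial_p^\nu W_{l,j,m}\big|\leqslant C+C\ell^{\,l-1}\int_\sigma^1\mathrm{d}t\,t^{1-m-\nu}\leqslant C'\sigma^{2-m-\nu}\ell^{\,l}.
\end{equation*}
The remaining cases are $(m,\nu)=(1,0)$, $(0,1)$, and $(0,0)$, and we take them in this order. In each case, we integrate the bound already obtained for $(m,\nu+1)$ along the segment from $0$ to $p$, whose length is $O(\sigma)$, and take the initial value from \eqref{zero}. This proves \eqref{bound} in the order $l$.

\emph{Step 4: independence and uniqueness.} Diagrams without $B$ contain neither $E$ nor $H$, so $U_l$ does not depend on them. Given two infrared functions, put $\chi_t=(1-t)\chi_0+t\chi_1$. All the estimates above are uniform in $t\in[0,1]$. If $U_1,\ldots,U_{l-1}$ do not depend on $t$, then \eqref{flow} holds for $F_l^\sigma$ with $\partial_t$ in place of $\partial_\sigma$. Since $\partial_tD$ obeys the same bounds and support condition as $\sigma\partial_\sigma D$, we get $|\partial_tF_l^\sigma|\leqslant C\sigma^2\ell^{\,l-1}$. Hence $U_l$ does not depend on $t$. This induction starts from \eqref{U1}.

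At $X=0$, each function $W_{l,j,m}$ involves finitely many Taylor coefficients of the counter-vertices, so it is defined for any formal functional \eqref{Psi}. Suppose such a functional differs from ours. Let $l$ be the first level at which it does, and let the difference contain a term of degree $j$. Then $W_{l,j,0}(0;p)$ changes by $\Lambda^2$ times a nonzero polynomial in $\ln\Lambda$. By \eqref{bound}, it has a power singularity. This proves (c).
\end{proof}

\noindent\textbf{Logarithmic counter-vertices.} Renormalization may add to $h$, $E$, and $H$ terms $\hbar^s(\ln\Lambda)^iQ(X)$ with $s\geqslant1$ and polynomial $Q$, finitely many for each $s$. The power singularities are then removed by substituting the new metric into the same functions $U_l$ and re-expanding in $\hbar$.

Indeed, only finitely many additions matter in a given order. Give them independent complex coefficients $z$. For small $z$, the spectral condition defining $\Omega$ holds in a neighborhood of $K$. The proof of (a) and (b) does not use $h(0)=0$ for the estimates and is uniform in $z$, and all the functions in it are holomorphic in $z$. By the Cauchy inequalities, their Taylor coefficients in $z$ satisfy \eqref{bound}. These coefficients are the diagrams with the new vertices inserted. Setting each $z$ equal to its value $\hbar^s(\ln\Lambda)^i$ adds only logarithms. Uniqueness follows as in Step 4.

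Thus all the mixed terms $\Lambda^2(\ln\Lambda)^i$ in $\Psi$ arise from the renormalization of $\gamma_0$ and $g$. The logarithmic counter-vertices found in \cite{AIK} change only $E$ and $H$, after integration by parts, so they do not affect $\Psi$.\\

\noindent\textbf{Domain of the sums.} For the metric \eqref{pcm}, a real $X$ belongs to $\Omega$ if and only if no $\lambda_a$ is a nonzero multiple of $2\pi$. So all the $U_l$ are analytic at all such fields. The excluded set cannot be removed in general. For $\rho(|k|)=1/(1+|k|^4)$, formula \eqref{U1e} gives
\begin{equation*}
U_1=\frac1{8\pi}\sum_a\int_0^{+\infty}\mathrm{d}t\,\ln\frac{t^2+\eta_a}{t^2+1}
=\frac18\sum_a\bigg(\bigg|\frac{\sin(\lambda_a/2)}{\lambda_a/2}\bigg|-1\bigg),
\end{equation*}
which is not differentiable there.

Since $0\leqslant\eta_a\leqslant1$, the first level extends to a bounded continuous function on the whole Lie algebra whenever $\ln(1-\rho)$ is integrable. This is so for the cutoff in the coordinate representation. In that case $\rho$ is analytic and tends to zero at infinity, so $1-\rho$ has finitely many zeros on the half-line, each of finite order.

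Moreover, at every level the series of vertices converges absolutely to $U_l(X)$ if $|\lambda_a|\leqslant9\pi/5$ for all $a$. To see this, we use the product $\eta(\zeta)=\prod_{s\geqslant1}\big(1-\zeta^2/(2\pi s)^2\big)^2$. For complex $|\zeta|\leqslant9\pi/5$ it does not vanish, and
\begin{equation*}
|\arg\eta(\zeta)|\leqslant2\sum_{s=1}^{+\infty}\arcsin\frac{0.81}{s^2}<2\Big(1+\frac\pi3\cdot0.81\cdot0.65\Big)<\pi .
\end{equation*}
Here we used $\sin1>0.81$, the inequality $\arcsin y\leqslant\pi y/3$ for $0\leqslant y\leqslant1/2$, and $\sum_{s\geqslant2}s^{-2}<0.65$. Hence $zX\in\Omega$ for $|z|\leqslant1$. The function $U_l(zX)$ is then holomorphic in a neighborhood of the closed unit disc, and its Taylor series converges absolutely at $z=1$.\\

\noindent\textbf{Comparison with earlier results.} Put $\vartheta_s=\int_k\rho^s(|k|)$. For the metric \eqref{pcm}, the expansion of \eqref{U1} begins with
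\begin{align}\nonumber
U_1={}&\frac{\vartheta_1}{24}\tr\hat X^2+\Big(\frac{\vartheta_1}{720}-\frac{\vartheta_2}{576}\Big)\tr\hat X^4\\\label{exp}
&+\Big(\frac{\vartheta_1}{40320}-\frac{\vartheta_2}{8640}+\frac{\vartheta_3}{10368}\Big)\tr\hat X^6+\ldots
\end{align}
In the notation of \cite{AIK}, we have $\vartheta_1=\alpha_1/4\pi$ and $\vartheta_2=\alpha_6$. The first two terms then give the density $-\Lambda^2n\alpha_1\phi^a\phi^a/2\pi$ in $\Gamma_{r,2}$ and the density $\Lambda^2(\alpha_1/2\pi-5\alpha_6/2)\,\tr\hat\phi^4$ in $\Gamma_{r,4}$. These are exactly the vertices obtained there by direct calculation.

There are two further checks. For the Heisenberg metric $\mathrm{d}X_1^2+(\mathrm{d}X_2-X_1\mathrm{d}X_3)^2+\mathrm{d}X_3^2$, we get $\det(\mathbf{1}+\rho h)=1+\rho(1-\rho)X_1^2$. The resulting quadratic term $(\vartheta_1-\vartheta_2)X_1^2/2$ agrees with \cite{Kh}. For a step function $\rho$, formula \eqref{U1} still makes sense and becomes the measure term $\frac12\vartheta_1\ln\det g$ of \cite{HM,GJLW}.

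Formula (8) of \cite{Iv} gives $\vartheta_1/4$ instead of $\vartheta_1/24$ in \eqref{exp}, so it disagrees with the two-loop vertex. It differs from \eqref{U1} for two reasons. First, in the passage to Bessel functions, the factor $(2s+2)!$ in the denominator of the $s$-th vertex was replaced by $2s+2$. Second, formula (7) of \cite{Iv} counts the chains of $j$ vertices, $\alpha_s$ of which have type $s$, with the factor $j!/\prod_s\alpha_s!$. Wick's theorem gives $(j-1)!$, and the two factors first differ at six fields. With both corrections, that series sums to \eqref{U1e}.

Let us also extract the lowest vertex of the second level. For small $X$, we have $\kappa_{ab}=(\lambda_b-\lambda_a)/12+O(|X|^3)$. The normalization of $f$ and the relation $\lambda_a+\lambda_b+\lambda_c=0$ give
\begin{equation*}
\sum_{a,b,c}|f_{abc}|^2\lambda_a^2=n^2|X|^2,\qquad\sum_{a,b,c}|f_{abc}|^2\lambda_a\lambda_b=-\frac{n^2|X|^2}2 .
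\end{equation*}
Hence the quadratic part of \eqref{U2e} is $n^2|X|^2(\mathcal{A}+\mathcal{B})/192$, with both functions taken at $(1,1,1)$. Put $G=G_0^1$ and $d=-\partial^2G$. The identities
\begin{gather*}
p^2q^2-(pq)^2=(pq)(pk)+(pq)(qk)+(pk)(qk),\\
(pq)(pk)+(pq)(qk)=-(pq)k^2
\end{gather*}
lead to $\mathcal{A}=3\mathcal{B}+\int\mathrm{d}^2x\,d^2\,(G(0)-G)$ and $2\mathcal{B}=\int\mathrm{d}^2x\,d\,(\partial_\mu G)^2$. Therefore
\begin{equation*}
U_2=\frac{n^2|X|^2}{192}\int\mathrm{d}^2x\,\Big(d^2\,\big(G(0)-G\big)+2d\,(\partial_\mu G)^2\Big)+O(|X|^4).
\end{equation*}
In the notation of \cite{AIK}, this is the density
\begin{equation*}
-\frac{15\Lambda^2n^2}{2\pi}\Big(\alpha_7-\frac{\alpha_6\mathbf{f}(0)}2-4\pi\alpha_{10}\Big)\phi^a\phi^a
\end{equation*}
in $\Gamma_{r,4}$. Theorem 1 of \cite{AIK} has the same prefactor and the same three terms with the same signs, but its coefficient $\tau_5$ is printed without the factor $\alpha_6$ at $\mathbf{f}(0)$ and without the factor $\pi$ at $\alpha_{10}$. We have not traced this difference through the calculation in that paper.

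\section{Conclusion}

We have determined all the counter-vertices proportional to $\Lambda^2$ and summed each level over the number of fields. The result is
\begin{equation*}
\Psi=\Lambda^2\int\mathrm{d}^2x\,\Big(U_1(\gamma_0\phi)+2\gamma_0^2\,U_2(\gamma_0\phi)+4\gamma_0^4\,U_3(\gamma_0\phi)+\ldots\Big),
\end{equation*}
where $U_1$ and $U_2$ are given by \eqref{U1e} and \eqref{U2e}, and the higher functions by \eqref{Ul}. This answers the first open question of \cite{Iv} level by level. The second question there concerns the Bessel product at large imaginary arguments. That function does not appear in the corrected sum, whose behavior at all real fields is described in Section 4.

Two questions remain. The series over the levels is formal, and we have no estimate for the growth of $U_l$ with $l$. Also, the theorem concerns the expansion in the background field at a fixed infrared cutoff, and it leaves the logarithmic singularities in place. Their removal in all loops for the cutoff in the coordinate representation is a separate problem.

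\end{document}
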